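\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the minimum number of odd secants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balister, Bollob\'as, F\"uredi and Thompson conjectured that $q+2$ points in $\PG(2,q)$, $q$ odd, always determine at least $2q-2$ odd secants. We prove this for every odd $q$ and find all the extremal sets. We also solve the problem for sets of $q+1+t$ points, for $t$ up to a constant multiple of $\sqrt q$ (of $q$, if $q$ is prime), and show that a non-empty set without tangents has at least $\frac87(q+2)$ points.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of an odd prime $p$ and $S$ is a set of points of the projective plane $\PG(2,q)$. A line containing exactly $j$ points of $S$ is a {\em $j$-secant}. It is a {\em tangent} if $j=1$, a {\em long secant} if $j\geqslant 3$ and an {\em odd secant} if $j$ is odd. We write $o(S)$ for the number of odd secants. An {\em arc} is a set with no long secants. Conics are non-degenerate, and a point is {\em external} to a conic if it is on two of its tangents.

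Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT} asked for the minimum of $o(S)$ over the sets of a given size and found it for sizes up to $q+1$. For $|S|=q+2$ they conjectured that the minimum is $2q-2$, the value given by a conic and an external point \cite[Conjecture 11]{BBFT}. They confirmed this for $q\leqslant 13$ and proved that $o(S)\geqslant\frac32(q+1)$ for $q\geqslant 7$. Csajb\'ok \cite{Cs} raised the bound to $\frac15(8q+12)$ for $q>13$. The best result so far is that of Ball and Csajb\'ok \cite{BC}, who proved that $o(S)\geqslant 2q-c$ for an unspecified constant $c$. We prove the conjecture and determine the cases of equality.

\begin{theorem}\label{main}
If $S$ is a set of $q+2$ points in $\PG(2,q)$, $q$ odd, then $o(S)\geqslant 2q-2$. Equality holds if and only if $S$ consists of a conic and an external point, or $q=7$ and $S$ is projectively equivalent to
$$
T_7=\{(0,1,u),\ (u,0,1),\ (1,u,0) \mid u\in\{1,2,4\}\}.
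$$
\end{theorem}

The sizes strictly between $q+2$ and $2q-1$ are left open in \cite{BBFT}, and a possible approach to them is outlined in \cite[Section 3]{BC}. We settle an initial part of this range. Let
$$
s(q)=\begin{cases} q/200 & \text{if $q$ is prime,}\\ \sqrt q/25 & \text{otherwise.}\end{cases}
$$

\begin{theorem}\label{larger}
For $q$ odd and $1\leqslant t\leqslant s(q)-1$, the minimum of $o(S)$ over the sets of $q+1+t$ points in $\PG(2,q)$ is
$$
q+1+t(q-2-t).
$$
It is attained precisely when $S$ consists of a conic and an arc of $t$ external points, no two of which are on the same tangent to the conic.
\end{theorem}

This is deduced from the following stability version of Segre's theorem \cite{Se1}, which says that an arc of size $q+1$ is a conic. For stability results on odd secants in planes of even order, see Sz\H{o}nyi and Weiner \cite{SW}.

\begin{theorem}\label{stability}
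Let $q$ be odd and $1\leqslant s\leqslant s(q)$. If $q+2\leqslant |S|\leqslant q+2+s$ and $S$ has at most $sq$ tangents, then all but at most $18s$ points of $S$ lie on a conic.
\end{theorem}

The constants have not been optimised. For square $q$, the order $\sqrt q$ in Theorem~\ref{stability} is best possible, as we show at the end of Section~\ref{sec:larger}.

Blokhuis, Seress and Wilbrink \cite{BSW} proved that a non-empty set without tangents has at least $q+\frac14\sqrt{2q}+2$ points. This appears to be still the best known bound, see \cite{NW,VdV}. One of the lemmas needed for Theorem~\ref{stability} replaces the square root by a linear term.

\begin{theorem}\label{untouchable}
A non-empty set without tangents in $\PG(2,q)$, $q$ odd, has at least $\frac87(q+2)$ points.
\end{theorem}

The proofs start from Segre's lemma of tangents. Segre \cite{Se2} used it to put the tangents to an arc on a curve in the dual plane, and in \cite{BSW} the same is done for the long secants to a set without tangents. Blokhuis and Mazzocca \cite{BM} applied it to sets of $q+2$ points in their solution of the planar Kakeya problem. Ball and Csajb\'ok \cite{BC} used the scaled form of the lemma (see \cite{BL}) at the points which are on one tangent and one $3$-secant. Here we use it at all the points of $S$ at once. This gives two curves in the dual plane, one through the tangents and one through the long secants, and B\'ezout's theorem bounds their degrees in terms of the number of tangents. The resulting inequality, Lemma~\ref{pair}(iii), is modelled on the known bounds for the degree of a pencil on a plane curve, see \cite{Ha2,La}. We prove it directly.

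\section{Two curves in the dual plane.}

Let $S$ be a set of $N=q+2+k$ points, where $k\geqslant 0$. Let $d_x$ be the number of tangents through $x\in S$ and let $\tau=\sum_{x\in S}d_x$ be the total number of tangents.

Let $\Pi$ be the dual plane, taken over the algebraic closure of $\F_q$, with coordinates $X=(X_1,X_2,X_3)$. Forms have their coefficients in this algebraic closure. We identify the lines of $\PG(2,q)$ with the $\F_q$-rational points of $\Pi$. Represent each $x\in S$ by a fixed vector of $\F_q^3$, write $x(X)=x_1X_1+x_2X_2+x_3X_3$, and let $L_x$ be the line $x(X)=0$ of $\Pi$. For $P\in\Pi$, let $j(P)$ be the number of lines $L_x$ through $P$. Thus a rational point $P$ is a $j(P)$-secant, and $j(P)\leqslant 1$ if $P$ is not rational.

If $X$ is on $L_x$ then so is $X^q=(X_1^q,X_2^q,X_3^q)$. Hence the vector product satisfies
$$
X\times X^q=M_x(X)\,x
$$
for a form $M_x$ of degree $q+1$ on $L_x$. Explicitly, if $u,v\in\F_q^3$ span $L_x$ and $u\times v=\lambda x$, then $M_x(\alpha u+\beta v)=\lambda(\alpha\beta^q-\alpha^q\beta)$. So $M_x$ has a simple zero at each rational point of $L_x$ and no other zeros. On $L_x$ define
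$$
G_x(X)=\frac{1}{M_x(X)}\prod_{w\in S\setminus\{x\}}w(X).
$$
This quotient is homogeneous of degree $k$. It has order $j(P)-2$ at each rational point $P$ of $L_x$ and order zero elsewhere. In particular it has exactly $d_x$ poles, all simple, at the tangents through $x$.

The next lemma is the lemma of tangents, compare \cite[Lemma 4]{BC}.

\begin{lemma}\label{segre}
If $x,y\in S$ are joined by a $2$-secant and $u=x\times y$, then
$$
G_x(u)=-G_y(u)\neq 0.
$$
\end{lemma}

\begin{proof}
Choose $v\in\F_q^3$ with $x(v)=0$ and $y(v)=1$. Then $u\times v=-x$, so at $X=u+\beta v$ we have $y(X)/M_x(X)=\beta/(\beta-\beta^q)$, which takes the value $1$ at $\beta=0$. Hence
$$
G_x(u)=\prod_{w\in S\setminus\{x,y\}}w(u)\neq 0.
$$
If instead $y(v)=0$ and $x(v)=1$, then $u\times v=y$, and the same calculation shows that $G_y(u)$ is minus this product.
\end{proof}

Let $\cO_P$ be the local ring of $\Pi$ at $P$ and let $\fm_P$ be its maximal ideal. When working at $P$, we regard homogeneous expressions as functions by setting a coordinate which is non-zero at $P$ equal to $1$. The intersection multiplicity of two forms is $I_P(F,F')=\dim\cO_P/(F,F')$. If $L$ is a line through $P$ and $\ord$ denotes the order at $P$ of the restriction to $L$, then adding the equation of $L$ to the ideal gives
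\begin{equation}\label{minord}
I_P(F,F')\geqslant\min(\ord F,\ord F').
\end{equation}

\begin{lemma}\label{local}
Suppose that $j=j(P)\geqslant 1$ and that $P$ is not a tangent. There is a $\Phi_P\in\cO_P$ whose restriction to each line $L_x$ through $P$ is $G_x^2$. Moreover, $\Phi_P$ is a unit if $j\leqslant 2$, and can be chosen in $\fm_P^{2j-4}$ if $j\geqslant 3$.
\end{lemma}

\begin{proof}
If $j=1$ then $G_x^2$ is regular and non-zero at $P$, and any lift will do.

If $j=2$, take affine coordinates $(\alpha,\beta)$ in which the two lines are the axes. The functions $f(\alpha)$ and $g(\beta)$ prescribed on the axes satisfy $f(0)=g(0)\neq0$ by Lemma~\ref{segre}. Put $\Phi_P=f(\alpha)+g(\beta)-f(0)$.

If $j\geqslant 3$, then for each $L_x$ through $P$ let $\pi_x$ be the product of the equations of the other $j-1$ lines $L_y$ through $P$. On $L_x$, the function $G_x^2/\pi_x$ has order $(2j-4)-(j-1)=j-3\geqslant 0$ at $P$, so it is the restriction of some $h_x\in\fm_P^{j-3}$. Put $\Phi_P=\sum h_x\pi_x$.
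\end{proof}

\begin{lemma}\label{pair}
Suppose that $4\tau\leqslant N^2$. There is a subset $E$ of $S$ and there are non-zero coprime forms $A$ and $B$, of degrees $b+2k$ and $b$, such that the following hold with $r=|E|$ and $a=b+r$.
\begin{enumerate}
\item[(i)] For each $x\in S\setminus E$ we have $A=BG_x^2$ on $L_x$, and neither $A$ nor $B$ vanishes identically on $L_x$.
\item[(ii)] $a(a+1)\leqslant 4\tau$.
\item[(iii)] $a(N-2k-a)\leqslant 2\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair of forms $(A_0,B_0)$ {\em admissible} if $B_0\neq 0$, the degree of $A_0$ is $\deg B_0+2k$, and $A_0=B_0G_x^2$ on $L_x$ for all $x\in S$.

Suppose that $B_0\neq 0$ and that, for all $x\in S$, the restriction of $B_0$ to $L_x$ has order at least two at each tangent through $x$. These are $2\tau$ linear conditions on $B_0$. By Lemma~\ref{local}, the forms $B_0G_x^2$ then define a global section of $\cO_Y(\deg B_0+2k)$, where $Y$ is the reduced curve $\bigcup_{x\in S}L_x$. Since $H^1(\Pi,\cO(i))=0$ for all $i$ \cite[Theorem III.5.1]{Ha1}, this section is the restriction of a form $A_0$, and $(A_0,B_0)$ is admissible.

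So admissible pairs exist. Choose one with $a=\deg B_0$ minimal. The forms of degree $a-1$ make up a space of dimension $\frac12a(a+1)$, which by minimality is at most $2\tau$. This proves (ii). It follows that $a<N$, so $B_0$ does not vanish on all of $Y$ and $A_0\neq 0$.

Let $W=\gcd(A_0,B_0)$. If an irreducible factor of $W$ were repeated, or did not define one of the lines $L_x$, then dividing by it would give a smaller admissible pair. So we can take $W=\prod_{x\in E}x(X)$ for some $E\subseteq S$. Put
$$
A=A_0/W,\qquad B=B_0/W,\qquad R=\prod_{x\in S\setminus E}x(X).
$$
For $x\notin E$ we have $A=BG_x^2$ on $L_x$. If one of $A$ and $B$ vanished on $L_x$ then both would, whereas they are coprime. This proves (i). It follows that, for every $P$ as in Lemma~\ref{local},
\begin{equation}\label{ideal}
A-B\Phi_P\in R\,\cO_P.
\end{equation}

Let $x\in E$. On $L_x$, the expression $A-BG_x^2$ is not identically zero, since otherwise $(A_0/x,B_0/x)$ would be admissible. It is homogeneous of degree $b+2k$ and has at most $2d_x$ poles, counted with multiplicity. By \eqref{ideal}, it vanishes at each zero of $R$ on $L_x$ to at least the same order as $R$, so it has at least $N-r$ zeros. Therefore $N-r-2d_x\leqslant b+2k$. Summing over $E$ gives
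\begin{equation}\label{bad}
r(N-2k-a)\leqslant 2\sum_{x\in E}d_x.
\end{equation}

Now let $P$ be a zero of $R$. If $P$ is not a tangent then $A\in(B,R)$ in $\cO_P$ by \eqref{ideal}, so $I_P(B,R)\leqslant I_P(A,B)$. If $P$ is a tangent then it is on just one line $L_x$, on which $\ord A=\ord B-2$, so $I_P(B,R)\leqslant I_P(A,B)+2$ by \eqref{minord}. Summing over $P$ and applying B\'ezout's theorem to both sides, we get
$$
b(N-r)\leqslant b(b+2k)+2\sum_{x\in S\setminus E}d_x,
$$
that is, $b(N-2k-a)\leqslant 2\sum_{x\in S\setminus E}d_x$. Adding \eqref{bad} proves (iii).
\end{proof}

We keep the notation $A,B,E,R,W,a,b,r$ for the rest of the paper. The sign in Lemma~\ref{segre} has played no part so far. It enters in the next lemma.

\begin{lemma}\label{signs}
If $A$ and $B$ are both squares then $N-r\leqslant 2(b+2k+1)$.
\end{lemma}

\begin{proof}
Write $A=H^2$ and $B=K^2$. For each $x\in S\setminus E$ there is a sign $\epsilon_x$ such that $H=\epsilon_xKG_x$ on $L_x$. Suppose that $x\neq y$ and $\epsilon_x=\epsilon_y$, and let $P=L_x\cap L_y$. If $j(P)=2$ then Lemma~\ref{segre} gives $H(P)=-H(P)$, so $A(P)=0$. If $j(P)\geqslant3$ then $A$ has order at least $2j(P)-4$ at $P$ on $L_x$. In both cases this order is at least $j(P)-1$, the number of other lines $L_w$ through $P$. Hence, for fixed $x$, there are at most $\deg A$ such points $y$, and each sign occurs at most $b+2k+1$ times.
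\end{proof}

\section{Sets of $q+2$ points with the fewest odd secants.}

In this section $N=q+2$, so $k=0$ and $G_x$ is a function of the lines through $x$. We write $xy$ for the line joining $x$ and $y$, and $\tau_j$ for the number of $j$-secants. Counting the points of $S$ on the lines through $x\in S$ gives
\begin{equation}\label{dx}
d_x=\sum(|\ell\cap S|-2),
\end{equation}
summed over the long secants $\ell$ through $x$. Therefore $\tau=\sum_{j\geqslant3}j(j-2)\tau_j$ and, as observed in \cite{BBFT},
\begin{equation}\label{osum}
o(S)=4\tau_3+8\tau_4+16\tau_5+24\tau_6+\cdots,
\end{equation}
where all the coefficients are multiples of $4$.

A point $z\in S$ with $d_z=0$ is called an {\em internal nucleus}. For such a point $G_z$ is a non-zero constant. By Lemma~\ref{segre} any two of these constants are opposite, so there are at most two internal nuclei. This is a theorem of Bichara and Korchm\'aros \cite{BK}.

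\begin{lemma}\label{fewtangents}
If $q\geqslant7$ and $\tau<2q-4$, then either $S$ contains a conic, or $q=7$ and $S$ is projectively equivalent to $T_7$.
\end{lemma}

\begin{proof}
We have $N\geqslant 9$ and $2\tau<4(N-4)$. Since $8(N-4)\leqslant N^2$, Lemma~\ref{pair} applies. Part (iii) excludes $4\leqslant a\leqslant N-4$. Part (ii) excludes $a\geqslant N-3$, since $(N-3)(N-2)\geqslant 8(N-4)$ for $N\geqslant9$. Hence $b+r=a\leqslant 3$.

For $x\notin E$, counting the poles of $G_x^2=A/B$ on $L_x$ gives $2d_x\leqslant b$, so $d_x\leqslant 1$. There are at least six such points and at most two are internal nuclei, so $b\geqslant 2$ and $r\leqslant 1$. By \eqref{dx}, every long secant is a $3$-secant. There are at least three of them, since they cover at least seven points of $S$.

Suppose that $b=2$. Each $3$-secant $P$ is on at least two lines $L_x$ with $x\notin E$, and on each of these $A$ has a double zero at $P$. So $P$ is a singular point of $A=0$. A quadratic form with two singular points is a square, so $A$ is a square, and therefore $B$ is a non-zero square on each of the at least $q+1$ lines $L_x$, $x\notin E$. The quadratic form $B$ does not have rank one, since Lemma~\ref{signs} would give $N\leqslant 7$. It does not have rank two, since all these lines would pass through its singular point, whereas $j(P)\leqslant 3$ for all $P$. So $B=0$ is a conic and these lines are tangent to it. As $q$ is odd, at least $q+1$ points of $S$ lie on the dual conic, which is then defined over $\F_q$. Thus $S$ contains a conic.

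Suppose that $b=3$, so $E$ is empty. Then $3(N-3)\leqslant2\tau\leqslant 2N$, which forces $N=9$ and $d_x=1$ for all $x\in S$. So $q=7$, there are three $3$-secants which partition $S$, and no other line contains three points of $S$.

If these three lines are concurrent, then the seven other points of each can be labelled by $\F_7$ in such a way that points $u_1,u_2,u_3$, one from each line, are collinear if and only if $u_1+u_2+u_3=0$. The set $S$ gives three sets $U_1,U_2,U_3$ of three labels each, with $U_1+U_2$ disjoint from $-U_3$. This is impossible, since $|U_1+U_2|\geqslant5$ by the Cauchy--Davenport theorem.

So the lines form a triangle, and we can assume that $S$ consists of the points $(0,1,u_1)$, $(u_2,0,1)$, $(1,u_3,0)$ with $u_i\in U_i\subset\F_7^*$ and $|U_i|=3$. Three such points are collinear if and only if $u_1u_2u_3=-1$. Hence $|U_1U_2|=3$, so $uU_1$ is the same set for all three $u\in U_2$, and $U_1$ is a coset of $\{1,2,4\}$. By symmetry so are $U_2$ and $U_3$. Applying a diagonal matrix, we can assume that $U_1=U_2=\{1,2,4\}$. Since $-1$ is a non-square, $U_3=\{1,2,4\}$ too.
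\end{proof}

For $q\geqslant 7$, Lemma~\ref{fewtangents} and \eqref{osum} already imply the conjecture, since $2q-2$ is a multiple of $4$. The cases of equality need one more lemma. Call a long secant $\ell$ {\em isolated} if no point of $\ell\cap S$ is on another long secant. Such secants are studied in \cite{Bl} and \cite[Section 6]{Cs}, and the first half of the following proof is a standard use of the R\'edei polynomial.

\begin{lemma}\label{isolated}
Suppose that $S$ has an internal nucleus $z$ and an isolated $j$-secant $\ell$, where $3\leqslant j\leqslant q$. Then $p$ divides $j$. If $j=3$ then no point $y\in S\setminus\ell$ has $d_y=1$.
\end{lemma}

\begin{proof}
Choose coordinates so that the points of $\ell\cap S$ are $x^{(i)}=(1,\sigma_i,0)$, $i=1,\ldots,j$, and write the points off $\ell$ as $y=(y_1,y_2,1)$. The polynomial
$$
T(\sigma,v)=\prod_{w\in S\setminus\ell}(v+\sigma w_1-w_2)
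$$
is monic in $v$, and both its degree in $v$ and its total degree are $q+2-j$. So the quotient $Q(\sigma,v)$ on dividing $v-v^q$ by $T$, as polynomials in $v$, has degree $j-2$ in $v$ and total degree $j-2$. Since $\ell$ is isolated, $T(\sigma_i,v)$ has distinct roots in $\F_q$, so $v-v^q=T(\sigma_i,v)Q(\sigma_i,v)$.

At $X=(\sigma_i,-1,v)$ we have $M_{x^{(i)}}(X)=v-v^q$. Hence, for any point $y$ off $\ell$, the value of $1/G_{x^{(i)}}$ at the line $x^{(i)}y$ is
$$
F_i(y)=\frac{Q(\sigma_i,\,y_2-\sigma_iy_1)}{\prod_{h\neq i}(\sigma_i-\sigma_h)}.
$$
The polynomial $Q(\sigma,y_2-\sigma y_1)$ has degree at most $j-2$ in $\sigma$, so Lagrange interpolation gives $\sum_iF_i(y)=0$. Let $c\neq 0$ be the constant value of $1/G_z$. By Lemma~\ref{segre}, $F_i(z)=-c$ for all $i$. Thus $jc=0$ and $p$ divides $j$.

Now let $j=3$, so $p=3$. Then $F_1,F_2,F_3$ are affine functions of $y$ with sum zero, and the level sets of $F_i$ are the affine lines through $x^{(i)}$. The equation $F_1=F_2$ defines a line $m$ through $z$. On $m$ we have $F_3=-2F_1=F_1$, and the common value $\phi$ of the $F_i$ is an affine coordinate on $m$.

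Suppose that $y\in S\setminus\ell$ has $d_y=1$. Then $1/G_y$ is a projectivity from the pencil of lines through $y$ to $\F_q\cup\{\infty\}$. By Lemma~\ref{segre} it takes the value $-F_i(y)$ at $x^{(i)}y$. These three values are distinct, so $y\notin m$. The projectivity $\ell'\mapsto-\phi(\ell'\cap m)$ takes the same values at these three lines, so it is equal to $1/G_y$. Its value at $yz$ is $-\phi(z)=c$. By Lemma~\ref{segre} this value is $-c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $S$ consists of a conic and a further point, then its long secants are $3$-secants through that point. There are $\frac12(q-1)$ of them if the point is external and $\frac12(q+1)$ otherwise, so by \eqref{osum}, $o(S)$ is $2q-2$ or $2q+2$ respectively. The only long secants of $T_7$ are three $3$-secants, so $o(T_7)=12$. It remains to show that if $o(S)\leqslant 2q-2$ then $S$ contains a conic or is equivalent to $T_7$. Recall that the long secants cover at least $q$ points of $S$.

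If $q=3$ then \eqref{osum} shows that there is just one long secant, a $3$-secant. If $q=5$ then it shows that there are just two, both $3$-secants. These meet in a point of $S$, since otherwise they would be isolated and the seventh point would be an internal nucleus, contrary to Lemma~\ref{isolated}. In both cases deleting one point leaves an arc of size $q+1$, which is a conic by Segre's theorem.

Let $q\geqslant7$. By Lemma~\ref{fewtangents}, it is enough to rule out $\tau\geqslant 2q-4$. In that case $\tau_3\leqslant2$, since $\tau+\tau_3\leqslant o(S)\leqslant 2q-2$. Let $n_i$ be the number of $x\in S$ with $d_x=i$, so $n_0\leqslant 2$ and $n_1\leqslant3\tau_3$. From $\sum_{x\in S}(d_x-2)=\tau-2q-4\leqslant-6-\tau_3$ we get
\begin{equation}\label{count}
2n_0+n_1\geqslant 6+\tau_3+\sum_{x:\,d_x\geqslant3}(d_x-2).
\end{equation}
As $n_1\leqslant 3\tau_3\leqslant\tau_3+4$, there is an internal nucleus.

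The $3$-secants cover at most six points of $S$, so there is a $j$-secant with $j\geqslant4$. Either $j\geqslant5$, or $j=4$ and the secant is not isolated, by Lemma~\ref{isolated}. In both cases \eqref{dx} gives a point with $d_x\geqslant 3$. Now \eqref{count} implies $n_1\geqslant\tau_3+3$, so $\tau_3=2$ and $n_1\geqslant5$. Thus one of the two $3$-secants contains three points with $d_x=1$, and so is isolated, and there is a further point with $d_x=1$ off it. This contradicts Lemma~\ref{isolated}.
\end{proof}

\section{Larger sets of points with few tangents.}\label{sec:larger}

We return to $N=q+2+k$ with $k\geqslant0$ and $4\tau\leqslant N^2$. The conic in Theorem~\ref{stability} will be dual to a factor of $B$ of odd multiplicity. The following lemma provides such a factor.

\begin{lemma}\label{oddfactor}
If $B$ is a square then $N\leqslant 5a+8k$.
\end{lemma}

\begin{proof}
If $A$ is also a square then $N\leqslant 2a+4k+2$ by Lemma~\ref{signs}. Since $N\geqslant 5$ we have $a+k\geqslant1$, and the bound follows.

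Otherwise, among the irreducible factors of $A$ of odd multiplicity, choose one, $\Gamma$, whose multiplicity $e$ is smallest. Let $n=\deg\Gamma$. Note that $\Gamma$ divides neither $B$ nor $R$. Write $AW=\Gamma^{e'}D$, where $\Gamma$ does not divide $D$, so $e'\leqslant e+1$. Let $P$ be a common zero of $\Gamma$ and $R$, let $j=j(P)$, and let $\mu$ and $\delta$ be the multiplicities of $\Gamma$ and $D$ at $P$. We claim that
\begin{equation}\label{claim}
I_P(\Gamma,R)\leqslant I_P(\Gamma,B)+4\mu\delta+4e'\mu(\mu-1).
\end{equation}

If $j\leqslant2$ then some element of $\cO_P$ restricts to $G_x^{-2}$ on each $L_x$ through $P$. Indeed, this is clear if $P$ is a tangent, and otherwise we can take $\Phi_P^{-1}$. Hence $B\in(A,R)\subseteq(\Gamma,R)$ in $\cO_P$, which gives \eqref{claim}.

Suppose that $j\geqslant3$ and put $J=\max(j,2j-4)$. Consider a branch of $\Gamma$ at $P$, with valuation $\nu$ and multiplicity $\mu_\nu$. If its tangent line is none of the $L_x$, then $\nu(R)\leqslant j\mu_\nu$. Suppose that its tangent line is $L_x$. Since $\Phi_P\in\fm_P^{2j-4}$ has order exactly $2j-4$ on $L_x$, its initial form does not vanish on $L_x$, so $\nu(\Phi_P)=(2j-4)\mu_\nu$. As $A$ vanishes on the branch, \eqref{ideal} gives $\nu(R)\leqslant\nu(B)+(2j-4)\mu_\nu$. Summing over the branches,
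$$
I_P(\Gamma,R)\leqslant I_P(\Gamma,B)+J\mu.
$$
So \eqref{claim} will follow from
\begin{equation}\label{Jgoal}
J\leqslant 4\delta+4e'(\mu-1).
\end{equation}
Multiplying \eqref{ideal} by $W$ and using $RW\in\fm_P^j$, we see that the multiplicity $e'\mu+\delta$ of $AW$ at $P$ is at least $\min(j,2j-4)$. Treating $j=3$ and $j\geqslant 4$ separately, we get
\begin{equation}\label{J}
J\leqslant\max\bigl(3,\ 2(e'\mu+\delta)-4\bigr).
\end{equation}
If $\mu\geqslant2$ then $2\mu\leqslant4(\mu-1)$, and \eqref{J} implies \eqref{Jgoal}.

Suppose that $\mu=1$ and that some $L_x$ with $x\notin E$ meets $\Gamma$ transversally at $P$. On this line $A=BG_x^2$ is a square, while $\Gamma^e$ has odd order at $P$. So another factor of $A$ of odd multiplicity vanishes at $P$. By the choice of $\Gamma$ we have $\delta\geqslant e\geqslant 1$, so $e'\leqslant\delta+1$ and \eqref{J} gives $J\leqslant\max(3,4\delta-2)\leqslant4\delta$.

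Finally, suppose that $\mu=1$ and that there is no such line. Then exactly one line $L_x$ with $x\notin E$ passes through $P$, namely the tangent line to $\Gamma$. Since $\Gamma$ does not divide $R$, it is not linear. So $W$ divides $D$, whence $\delta\geqslant j-1$ and again $J\leqslant4\delta$. This proves \eqref{claim}.

Now sum \eqref{claim} over $P$. We have $\mu\delta\leqslant I_P(\Gamma,D)$ and, as $\Gamma$ is irreducible, $\sum\mu(\mu-1)\leqslant(n-1)(n-2)\leqslant n^2$. By B\'ezout's theorem,
$$
n(N-r)\leqslant nb+4n(a+2k-e'n)+4e'n^2=n(b+4a+8k),
$$
and so $N\leqslant5a+8k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{untouchable}]
Every line through a point of $S$ contains another point of $S$, so $N=q+2+k$ with $k\geqslant0$. Since $\tau=0$, Lemma~\ref{pair}(ii) gives $a=0$. So $B$ is a constant, and Lemma~\ref{oddfactor} gives $N\leqslant8k=8(N-q-2)$.
\end{proof}

For comparison, the graph of $x\mapsto x^p$ together with the directions it does not determine is a set without tangents when $q>p$. It has $2q-(q-p)/(p-1)$ points. (This size is misprinted as $q+(q-p)/(p-1)$ in the arXiv version of \cite{VdV}.)

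We will use two bounds on the number $m$ of $\F_q$-rational points of an absolutely irreducible plane curve of degree $n$ defined over $\F_q$. The first is the Hasse--Weil bound, in the form which allows singularities \cite{AP},
\begin{equation}\label{HW}
m\leqslant q+1+(n-1)(n-2)\sqrt q.
\end{equation}
The second is the St\"ohr--Voloch bound for the linear system of conics \cite{SV}, which Voloch \cite{Vo} applied to arcs. If $q$ is prime and $3\leqslant n\leqslant q/2$, then there are at most $2n(n-2)+\frac25nq$ non-singular rational points. There are at most $\frac12(n-1)(n-2)$ singular points, so in this case
\begin{equation}\label{SV}
m\leqslant n\bigl(\tfrac25q+\tfrac52n\bigr).
\end{equation}
The way in which these bounds are used below is due to Segre \cite{Se2} and Voloch \cite{Vo}.

\begin{proof}[Proof of Theorem~\ref{stability}]
The hypothesis $1\leqslant s\leqslant s(q)$ implies $s\leqslant q/200$, whether or not $q$ is prime. We have $k\leqslant s$ and $\tau\leqslant sq$, so Lemma~\ref{pair} applies. By part (ii), $a^2\leqslant q^2/50$, so $a\leqslant q/7$ and $N-2k-a>\frac23q$. Part (iii) now gives $a\leqslant3s$.

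Since $5a+8k\leqslant23s<N$, Lemma~\ref{oddfactor} shows that $B=\Gamma^eB_1$, where $\Gamma$ is irreducible, $e$ is odd and $\Gamma$ does not divide $B_1$. Let $n=\deg\Gamma\leqslant3s$. Note that $\Gamma$ divides neither $A$ nor $R$. Let $P$ be a common zero of $\Gamma$ and $R$.

If $P$ is not a tangent, then $A\in(B,R)\subseteq(\Gamma,R)$ by \eqref{ideal}, so $I_P(\Gamma,R)\leqslant I_P(\Gamma,A)$.

If $P$ is a tangent then, taking orders on the unique line $L_x$ through $P$,
$$
I_P(\Gamma,R)=\ord\Gamma\leqslant\ord B=\ord A+2.
$$
If $A(P)=0$, this and \eqref{minord} give $I_P(\Gamma,R)\leqslant3I_P(\Gamma,A)$. If $A(P)\neq0$ then $\ord B=2$. In this case either $\ord\Gamma=2$, or $\ord\Gamma=1$ and, since $e$ is odd, $B_1(P)=0$.

Let $m'$ be the number of tangents $P$ with $I_P(\Gamma,R)=2$. We have shown that every other common zero of $\Gamma$ and $R$ satisfies $I_P(\Gamma,R)\leqslant 3I_P(\Gamma,A)+I_P(\Gamma,B_1)$. By B\'ezout's theorem, $n(N-r)\leqslant2m'+3n(b+2k)+nb$, so
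\begin{equation}\label{many}
2m'\geqslant n(N-4a-6k)\geqslant n(N-18s).
\end{equation}
In particular $m'>0$, so $n\geqslant2$. These $m'$ points are rational. If the curve $\Gamma=0$ were not defined over $\F_q$, they would also lie on its Frobenius conjugate. Then $m'\leqslant n^2$ and $N\leqslant 24s$, which is false. So the curve is defined over $\F_q$.

Suppose that $n\geqslant3$. If $q$ is prime then \eqref{SV} and \eqref{many} give $q-18s<\frac45q+15s$, so $q<165s$, which is false. If $q$ is not prime then \eqref{HW} and \eqref{many} give $q+2-18s\leqslant\frac23(q+1)+6s\sqrt q$. Since $\sqrt q\geqslant25s\geqslant 25$, this implies
$$
q<54s+18s\sqrt q\leqslant21s\sqrt q<q,
$$
which is also false.

Hence $n=2$, and by \eqref{many} at least $N-18s$ of the lines $L_x$ are tangent to the conic $\Gamma=0$. The corresponding points $x$ lie on the dual conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{larger}]
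Suppose that $|S|=q+1+t$ and $o(S)\leqslant q+1+t(q-2-t)$. Theorem~\ref{stability} applies with $s=t+1$ and gives a conic $C$ with $|S\setminus C|\leqslant18s$. Let $U$ be the symmetric difference of $S$ and $C$. Its size is $u=2|S\setminus C|-t$, so $t\leqslant u\leqslant36s-t$.

A line is an odd secant to $S$ if and only if it is an odd secant to exactly one of $C$ and $U$. Each point of $U$ is on at least $q+2-u$ tangents to $U$, so $o(U)\geqslant u(q+2-u)$, with equality if and only if $U$ is an arc. The odd secants to $C$ are its $q+1$ tangents. At most $2u$ of these are odd secants to $U$, with equality if and only if the points of $U$ are external and no two are on the same tangent to $C$. Hence
\begin{equation}\label{final}
o(S)\geqslant q+1+u(q+2-u)-4u=q+1+u(q-2-u).
\end{equation}
Now $u(q-2-u)-t(q-2-t)=(u-t)(q-2-u-t)$ and $u+t\leqslant36s<q-2$. Therefore $u=t$, so $C\subset S$, and equality holds in \eqref{final}. Thus $S$ is as described in the theorem. Conversely, the same count shows that every such set has exactly $q+1+t(q-2-t)$ odd secants.

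To see that such sets exist, fix a non-square $\omega\neq-1$. The tangents to the conic $x_1x_3=x_2^2$ at $(1,\lambda,\lambda^2)$ and $(1,\omega\lambda,\omega^2\lambda^2)$ meet in $(2,(1+\omega)\lambda,2\omega\lambda^2)$. As $\lambda$ runs through the non-zero squares, we get $\frac12(q-1)$ external points, no two on the same tangent. They lie on a second conic, so any $t$ of them form an arc.
\end{proof}

The same argument with $t=1$ and $s=4$ shows that there is a gap above the bound in Theorem~\ref{main}. If $s(q)\geqslant4$ and a set of $q+2$ points with $o(S)\leqslant 4q$ contains no conic, then $3\leqslant u\leqslant 143$, and \eqref{final} and \eqref{osum} give $o(S)\geqslant4q-12$. So for these $q$, a set of $q+2$ points has $2q-2$, $2q+2$ or at least $4q-12$ odd secants.

Finally, if $q>9$ is a square, then there is an arc of size $q-\sqrt q+1$ which is contained in no larger arc \cite{BS,FHT}. Given any conic, this arc has a point off the conic, and at most $\frac12(q+3)$ lines through that point meet the conic. So the arc has at most $\frac12(q+3)$ points on any conic. Adding any $\sqrt q+1$ points to it gives a set of $q+2$ points with at most $(2\sqrt q+2)q$ tangents. Hence the conclusion of Theorem~\ref{stability} fails for $s=2\sqrt q+2$ when $q$ is a large square.

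\end{document}
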